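\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bW}{{\mathbf W}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Universal operator models and translations]
{Universal operator models and translations on the free semigroup}
\author{Claude}
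\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that the weighted left creation operators of an admissible
free holomorphic function $g$ are a universal model for exactly the pure
tuples of the noncommutative domain $\cD_{g^{-1}}$. We give a short,
self-contained proof. The weights are moved from the operators to the norm,
so that the adjoint of the model acts by translations, and the theorem
reduces to regrouping one finite sum. The argument does not use the
holomorphy of $g$, and it also gives the uniqueness of the model. We then
give short proofs of the accompanying von Neumann inequality, functional
calculus, Wold decomposition, and exact sequence.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal operator models and translation invariant spaces
\item[2.] Hardy algebras and functional calculus
\item[3.] $C^*$-algebras and Wold decompositions
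\end{enumerate}

\quad References
}

\section*{Introduction}

A basic result of Sz.-Nagy--Foia\c s theory \cite{SzF} identifies the
restrictions of vector-valued backward shifts to their invariant subspaces:
they are the contractions whose powers tend strongly to zero. The analogue
for row contractions, with the left creation operators on the full Fock space
in place of the shift, comes from the work of Frazho \cite{F}, Bunce
\cite{B}, and Popescu \cite{Po-isometric}, \cite{Po-poisson}. Popescu extended
it to regular noncommutative domains and their higher order versions in
\cite{Po-domains} and \cite{Po-Berezin}, where the creation operators carry
weights. Ball and Bolotnikov \cite{BB} treat weighted Fock spaces by means of
observability operators.

For one operator, or for commuting tuples, models of this kind were obtained
by Agler \cite{Ag}, M\"uller \cite{M}, M\"uller--Vasilescu \cite{MV},
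Ambrozie--Engli\v s--M\"uller \cite{AEM}, Arazy--Engli\v s \cite{AE}, Schillo
\cite{Sch}, and Abadias--Bello--Yakubovich \cite{ABY}, among others.

In \cite{Po}, Popescu considers non-regular domains. He starts with a power
series $g=\sum b_\alpha Z_\alpha$ in $n$ noncommuting indeterminates, with
positive coefficients and inverse $g^{-1}=\sum a_\alpha Z_\alpha$, and
attaches to it a tuple $\bW=(W_1,\ldots,W_n)$ of weighted left creation
operators. His main theorem \cite[Theorem 1.12]{Po} states that, for
admissible $g$, a tuple $(T_1^*,\ldots,T_n^*)$ is unitarily equivalent to a
restriction of $(W_1^*\otimes I,\ldots,W_n^*\otimes I)$ to an invariant
subspace if and only if
$$
\Delta(T):=\sum_{k=0}^\infty\sum_{|\alpha|=k}a_\alpha T_\alpha T_\alpha^*\geq0
\quad\text{and}\quad
\sum_\beta b_\beta T_\beta\Delta(T)T_\beta^*=I,
$$
with both series converging in the weak operator topology. The purpose of the
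present paper is to simplify the proof of this theorem and of the results
that \cite{Po} builds on it. We describe the sections in turn, indicating
what is saved and what is borrowed.

Section 1 proves the model theorem. The only earlier proof that we know in
this generality is the one in \cite{Po}. It inverts $g$ as a free holomorphic
function (Lemma 1.1 there), and then makes three calculations with the
weighted shifts: the intertwining relation for the Berezin kernel (Theorem
1.3), the diagonalization of the partial sums of $\Delta(\bW)$, and the purity
of $\bW$ (Proposition 1.8). Finally, it compresses the two operator series.
We invert $g$ only formally, and we work with functions $f$ on the free
semigroup, normed by $\|f\|^2=\sum b_\beta\|f(\beta)\|^2$. There $W_\alpha^*$
is the translation $f\mapsto f(\alpha\,\cdot)$. The first calculation becomes
the rule $T_{\alpha\beta}=T_\alpha T_\beta$, and the third becomes the
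definition of the norm. All that remains is the identity
$$
\sum_\alpha a_\alpha\|f(\alpha\,\cdot)\|^2
=\sum_{\alpha,\beta}a_\alpha b_\beta\|f(\alpha\beta)\|^2=\|f(g_0)\|^2
$$
for finitely supported $f$, where $g_0$ is the empty word, and this is the
equation $g^{-1}g=1$.

The gain in Section 1 is one of economy, and no new principle is claimed. The
embedding is the classical one, and the identity above expresses Popescu's
formula $\Delta(\bW)=P_{\CC1}$ in terms of quadratic forms. Putting the
weights in the norm is a standard device for weighted shifts \cite{Sh}. The
closest precedent for our use of it is \cite{ABY}, which treats one operator
under absolute summability assumptions and observes that the canonical
embedding of a part of the backward shift is the identity map. Our proof also
gives at once the uniqueness of the minimal model for every admissible $g$.
This is obtained in \cite[Section 3]{Po2} under further conditions; see
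\cite{ABY} and \cite{ET} for commutative versions.

Section 2 constructs the $w^*$-continuous functional calculus of
\cite[Theorems 2.7 and 2.12]{Po}. As in \cite{Po}, the calculus is first
defined on the range of the adjoint of the Berezin kernel. We take the
resulting intertwining relation as its definition, so that multiplicativity
is automatic. One argument then covers pure and completely non-coisometric
tuples, and both Ces\`aro and Abel summation. The right creation operators and
the commutant theorem are not needed. Neither are two hypotheses made in
\cite{Po}, namely $\sup_\alpha b_\alpha/b_{\alpha g_i}<\infty$ and, for Abel
summation, the radial purity of $\bW$. Averaging over the circle is a familiar
tool here (see \cite{Sh}, \cite{DP}, \cite{Po}), and the norm closedness of
the predual is used in a similar way by Bickel, Hartz, and McCarthy
\cite[Section 3]{BHM}.

Section 3 derives the Wold decomposition and the exact sequence of
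\cite[Theorems 5.7 and 5.11]{Po}. We write down one isometry and recognize its
adjoint as the Berezin kernel. The isometry comes from the textbook
description of the representations of the compact operators
\cite[Section 1.4]{Arv}. Using it directly avoids a preliminary splitting of
the representation. The exact sequence is then obtained without passing to
irreducible representations.

No result of the papers cited above is used in the proofs.

\section{Universal operator models and translation invariant spaces}

In this section we recall the definitions from \cite{Po}, realize the model by
translations, and prove the model theorem and its first consequences.

Write $\FF_n^+$ for the set of words in the letters $g_1,\ldots,g_n$, with
empty word $g_0$ and length $|\cdot|$. For $T=(T_1,\ldots,T_n)\in B(\cH)^n$ and
$\alpha=g_{i_1}\cdots g_{i_k}$, put $T_\alpha:=T_{i_1}\cdots T_{i_k}$ and
$T_{g_0}:=I$. The full Fock space $F^2(H_n)$ has orthonormal basis
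$\{e_\alpha\}_{\alpha\in\FF_n^+}$, and $1:=e_{g_0}$.

Throughout the paper, $g=\sum_\alpha b_\alpha Z_\alpha$ is a formal power
series such that
\begin{enumerate}
\item[(a)] $b_{g_0}=1$, all $b_\alpha>0$, and
$\sup_\alpha b_\alpha/b_{g_i\alpha}<\infty$ for $i\in\{1,\ldots,n\}$.
\end{enumerate}
The {\it weighted left creation operators}
$W_ie_\alpha:=\sqrt{b_\alpha/b_{g_i\alpha}}\,e_{g_i\alpha}$ are then bounded.
Since its constant term is $1$, the series $g$ has a formal inverse
$g^{-1}=\sum_\alpha a_\alpha Z_\alpha$ with real coefficients. Thus
\begin{equation}\label{inverse}
\sum_{\alpha\beta=\gamma}a_\alpha b_\beta
=\sum_{\beta\alpha=\gamma}b_\beta a_\alpha
=\begin{cases}1&\text{if }\gamma=g_0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Set $\Delta_N(T):=\sum_{|\alpha|\leq N}a_\alpha T_\alpha T_\alpha^*$. The
series $g$ is called {\it admissible} if, in addition to (a),
\begin{enumerate}
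\item[(b)]
$\limsup_{k\to\infty}\big(\sum_{|\alpha|=k}b_\alpha^2\big)^{1/2k}<\infty$,
that is, $g$ is free holomorphic near the origin;
\item[(c)] $\sup_N\|\Delta_N(\bW)\|<\infty$.
\end{enumerate}
We assume (b) or (c) only where we say so.

\begin{definition}
A tuple $T\in B(\cH)^n$ belongs to $\cD_{g^{-1}}(\cH)$ if $\Delta_N(T)$
converges in the weak operator topology to an operator $\Delta(T)\geq0$ and
\begin{equation}\label{domain}
\sum_{\beta\in\FF_n^+}b_\beta T_\beta\Delta(T)T_\beta^*\leq I.
\end{equation}
It is pure if equality holds in \eqref{domain}, and it is a Cuntz tuple if
$\Delta(T)=0$.
\end{definition}

Let $\cG$ be a Hilbert space. We write the vectors of $F^2(H_n)\otimes\cG$ in
the form $\sum_\beta\sqrt{b_\beta}\,e_\beta\otimes f(\beta)$, and so identify
them with the functions $f:\FF_n^+\to\cG$ for which
\begin{equation}\label{norm}
\|f\|^2=\sum_{\beta\in\FF_n^+}b_\beta\|f(\beta)\|^2<\infty.
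\end{equation}
The operator $W_i^*$ sends $\sqrt{b_{g_i\beta}}\,e_{g_i\beta}$ to
$\sqrt{b_\beta}\,e_\beta$ and annihilates the other basis vectors. Hence
\begin{equation}\label{translation}
(W_\alpha^*\otimes I)f=f(\alpha\,\cdot),\qquad\alpha\in\FF_n^+.
\end{equation}

For $T\in\cD_{g^{-1}}(\cH)$, let $\cE_T:=\overline{\Delta(T)\cH}$. In our
coordinates, the {\it noncommutative Berezin kernel}
$K_T:\cH\to F^2(H_n)\otimes\cE_T$ of \cite{Po} is given by
$$
(K_Th)(\beta):=\Delta(T)^{1/2}T_\beta^*h.
$$
By \eqref{norm}, $K_T$ is a contraction and $K_T^*K_T$ is the sum in
\eqref{domain}. Since $T_\beta^*T_i^*=T_{g_i\beta}^*$, relation
\eqref{translation} gives
\begin{equation}\label{intertwine}
K_TT_i^*=(W_i^*\otimes I)K_T,\qquad i\in\{1,\ldots,n\}.
\end{equation}

\begin{theorem}\label{model}
Assume {\rm (c)}, as is the case when $g$ is admissible. For $T\in B(\cH)^n$,
the following are equivalent.
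\begin{enumerate}
\item[(i)] $T$ is a pure tuple in $\cD_{g^{-1}}(\cH)$.
\item[(ii)] For some Hilbert space $\cG$, there is an isometry
$V:\cH\to F^2(H_n)\otimes\cG$ with $VT_i^*=(W_i^*\otimes I)V$ for all $i$.
\end{enumerate}
When they hold, one can take $V=K_T$.
\end{theorem}

\begin{proof}
If $T$ is pure, then $K_T^*K_T=I$, and \eqref{intertwine} gives (ii).

For the converse, let $f:\FF_n^+\to\cG$ vanish on the words of length greater
than $N$. Using \eqref{norm}, and collecting the terms with a given product
$\alpha\beta$ by \eqref{inverse}, we get
$$
\sum_{|\alpha|\leq N}a_\alpha\|f(\alpha\,\cdot)\|^2
=\sum_{\alpha,\beta}a_\alpha b_\beta\|f(\alpha\beta)\|^2=\|f(g_0)\|^2.
$$
The left-hand side is the quadratic form of $\Delta_N(\bW)\otimes I$. These
forms are uniformly bounded by (c), and the finitely supported functions are
dense, so
\begin{equation}\label{key}
\lim_{N\to\infty}\sum_{|\alpha|\leq N}a_\alpha\|f(\alpha\,\cdot)\|^2
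=\|f(g_0)\|^2,\qquad f\in F^2(H_n)\otimes\cG.
\end{equation}
Now assume (ii) and identify $\cH$ with $V\cH$, so that
$T_\alpha^*f=f(\alpha\,\cdot)$ for $f\in\cH$. Then \eqref{key} says that
$\langle\Delta_N(T)f,f\rangle\to\|f(g_0)\|^2$. By polarization, $\Delta(T)$
exists as a weak limit, and $\langle\Delta(T)f,f\rangle=\|f(g_0)\|^2\geq0$.
Applying this to each $T_\beta^*f$, we obtain
$$
\sum_\beta b_\beta\langle\Delta(T)T_\beta^*f,T_\beta^*f\rangle
=\sum_\beta b_\beta\|f(\beta)\|^2=\|f\|^2,\qquad f\in\cH.
$$
Thus $T$ is pure.
\end{proof}

Condition (c) cannot be weakened. Indeed, $T=\bW$ always satisfies (ii), and if
it satisfies (i), then (c) follows from the uniform boundedness principle.

\begin{corollary}\label{unique}
Assume {\rm (c)}. Every isometry $V$ as in Theorem \ref{model} has the form
$V=(I\otimes u)K_T$ for an isometry $u:\cE_T\to\cG$. If no proper subspace
reducing all $W_i\otimes I$ contains $V\cH$, then $u$ is unitary.
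\end{corollary}

\begin{proof}
We have just seen that $\|\Delta(T)^{1/2}h\|=\|(Vh)(g_0)\|$. So
$u\Delta(T)^{1/2}h:=(Vh)(g_0)$ defines an isometry, and
$(Vh)(\beta)=(VT_\beta^*h)(g_0)=u\,(K_Th)(\beta)$. The subspace
$F^2(H_n)\otimes u\cE_T$ is reducing and contains $V\cH$.
\end{proof}

Let $\cA(g)$ be the norm closure of the polynomials in $W_1,\ldots,W_n$. The
von Neumann inequality \cite[Corollary 1.14]{Po} follows in the usual way.

\begin{corollary}\label{vN}
If $T$ is a norm limit of pure tuples, then
$$
\Big\|\sum C_{\alpha,\beta}\otimes T_\alpha T_\beta^*\Big\|
\leq\Big\|\sum C_{\alpha,\beta}\otimes W_\alpha W_\beta^*\Big\|
$$
for all finite sums with matrix coefficients. In particular,
$p(\bW)\mapsto p(T)$ extends to a unital completely contractive homomorphism
on $\cA(g)$.
\end{corollary}

\begin{proof}
If $T$ is pure, then $K_T$ is an isometry and, by \eqref{intertwine},
$T_\alpha T_\beta^*=K_T^*(W_\alpha W_\beta^*\otimes I)K_T$. This gives the
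inequality, which passes to norm limits.
\end{proof}

The only role of condition (b) is to ensure that the domain contains a ball
\cite[Proposition 1.11]{Po}.

\begin{proposition}
Assume {\rm (b)}, and choose $M>0$ with $b_\alpha\leq M^{|\alpha|}$ for all
$\alpha$. If $\sum_iT_iT_i^*\leq(4M)^{-1}I$, then $T$ is a pure tuple in
$\cD_{g^{-1}}(\cH)$.
\end{proposition}

\begin{proof}
Since $\sum_{j<k}(2M)^jM^{k-j}\leq(2M)^k$, relation \eqref{inverse} gives
$|a_\alpha|\leq(2M)^{|\alpha|}$ by induction. Also
$\sum_{|\alpha|=k}T_\alpha T_\alpha^*\leq(4M)^{-k}I$. So the part of degree $k$
in $\Delta(T)$ has norm at most $2^{-k}$. As the constant term is $I$, the
operator $\Delta(T)$ exists and is positive. The quadratic form of the sum in
\eqref{domain} is
$\sum_{\beta}\sum_\alpha b_\beta a_\alpha\|T_{\beta\alpha}^*h\|^2$. This series
is dominated by $\sum_{j,k}4^{-j}2^{-k}\|h\|^2$, so it may be regrouped, and by
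\eqref{inverse} it equals $\|h\|^2$.
\end{proof}

\section{Hardy algebras and functional calculus}

In this section we extend the calculus of Corollary \ref{vN} to the weak
closure of $\cA(g)$. Only condition (a) is used.

The {\it noncommutative Hardy algebra} $F^\infty(g)$ consists of the bounded
operators $A$ on $F^2(H_n)$ for which there are scalars $c_\beta$ such that
\begin{equation}\label{Fourier}
Ae_\gamma=\sum_{\beta\in\FF_n^+}c_\beta W_\beta e_\gamma,
\qquad\gamma\in\FF_n^+.
\end{equation}
The terms of this series are orthogonal, and
$c_\beta=\sqrt{b_\beta}\,\langle A1,e_\beta\rangle$. Thus \eqref{Fourier} is a
family of linear relations, each involving at most two matrix entries of $A$.
Therefore $F^\infty(g)$ is a WOT-closed subspace, and in particular a dual
space. For $A\in F^\infty(g)$ and $0<r<1$, put
$$
A_k:=\sum_{|\beta|=k}c_\beta W_\beta,\qquad
\sigma_N(A):=\sum_{k=0}^N\Big(1-\frac k{N+1}\Big)A_k,\qquad
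\rho_r(A):=\sum_{k=0}^\infty r^kA_k.
$$

\begin{lemma}\label{means}
We have $\|A_k\|\leq\|A\|$, and the maps $\sigma_N$ and $\rho_r$ are completely
contractive. Moreover, $\sigma_N(A)\to A$ and $\rho_r(A)\to A$ strongly, as
$N\to\infty$ and $r\to1$. Consequently, $F^\infty(g)$ is an algebra, in which
the polynomials in $\bW$ are sequentially dense for the strong, weak, and
$w^*$ topologies.
\end{lemma}

\begin{proof}
For $|z|=1$, define a unitary by $U_ze_\gamma:=z^{|\gamma|}e_\gamma$. By
\eqref{Fourier}, $U_zAU_z^*e_\gamma=\sum_{k\geq0}z^kA_ke_\gamma$. So the
strongly continuous function $z\mapsto U_zAU_z^*$ has Fourier coefficients
$A_k$ for $k\geq0$ and $0$ for $k<0$. Hence $\|A_k\|\leq\|A\|$, and
$\sigma_N(A)$ and $\rho_r(A)$ are the integrals of this function against the
Fej\'er and Poisson kernels. These kernels are probability densities that
concentrate at $z=1$, which gives the complete contractivity and the
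convergence. The last assertion follows because, on bounded sets,
multiplication is strongly continuous and strong convergence implies
$w^*$-convergence.
\end{proof}

A tuple $T\in\cD_{g^{-1}}(\cH)$ is {\it completely non-coisometric} if $\{0\}$
is the only subspace of $\ker\Delta(T)$ invariant under $T_1^*,\ldots,T_n^*$.
The largest such subspace is $\ker K_T$, so the condition says that $K_T^*$ has
dense range. Pure tuples have this property.

\begin{theorem}\label{calculus}
Let $T\in\cD_{g^{-1}}(\cH)$ be completely non-coisometric and a norm limit of
pure tuples. For each $A\in F^\infty(g)$, exactly one operator
$\Psi_T(A)\in B(\cH)$ satisfies
\begin{equation}\label{Psi}
\Psi_T(A)K_T^*=K_T^*(A\otimes I).
\end{equation}
The resulting map has the following properties.
\begin{enumerate}
\item[(i)] $\Psi_T$ is a unital completely contractive homomorphism.
\item[(ii)] $\Psi_T$ is the unique $w^*$-continuous extension of
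$p(\bW)\mapsto p(T)$. It is SOT-continuous and WOT-continuous on bounded sets,
and hence sequentially continuous for both topologies.
\item[(iii)] If $A$ has coefficients $c_\beta$, then
$$
\Psi_T(A)=\lim_{N\to\infty}\sum_{|\beta|\leq N}
\Big(1-\frac{|\beta|}{N+1}\Big)c_\beta T_\beta
=\lim_{r\to1}\sum_{k=0}^\infty r^k\sum_{|\beta|=k}c_\beta T_\beta,
$$
where both limits are strong and the series in $k$ converges in norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K:=K_T$, and say that $A$ {\it induces} $X\in B(\cH)$ if
$XK^*=K^*(A\otimes I)$. Since $K^*$ has dense range, $A$ induces at most one
operator. Sums and products induce the corresponding sums and products, and
$p(\bW)$ induces $p(T)$ by \eqref{intertwine}. We shall use the following
observation twice.
\begin{enumerate}
\item[$(*)$] If a bounded net $A_\lambda$ converges strongly to $A$ and induces
a bounded net $X_\lambda$, then $X_\lambda$ converges strongly to an operator
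induced by $A$.
\end{enumerate}
Indeed, $X_\lambda K^*x\to K^*(A\otimes I)x$ for every $x$, and a bounded net
that converges on a dense subspace converges strongly.

By Lemma \ref{means} and Corollary \ref{vN}, $(*)$ applies to the polynomials
$\sigma_N(A)$. So $\Psi_T(A)$ exists and is given by the first formula in
(iii). The map $\Psi_T$ is a unital homomorphism by the preceding paragraph. It
is completely contractive, being a pointwise strong limit of complete
contractions. Now $(*)$ shows that $\Psi_T$ is SOT-continuous on bounded sets.
Applying $\Psi_T$ to the norm convergent series $\rho_r(A)$ and letting
$r\to1$, we obtain the rest of (iii).

It remains to prove $w^*$-continuity. Consider the trace class operators $\tau$
on $\cH$ for which $A\mapsto\trace(\Psi_T(A)\tau)$ is $w^*$-continuous. They
form a closed subspace of the trace class, because $\Psi_T$ is bounded and the
predual of $F^\infty(g)$ is norm closed in its dual. This subspace contains the
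rank one operators $\langle\,\cdot\,,h\rangle K^*x$, since
$$
\langle\Psi_T(A)K^*x,h\rangle=\langle(A\otimes I)x,Kh\rangle.
$$
Their span is dense in the trace class, so $\Psi_T$ is $w^*$-continuous.
Uniqueness follows from Lemma \ref{means}. Finally, the WOT and the $w^*$
topology agree on bounded sets, and WOT-convergent sequences are bounded.
\end{proof}

\begin{remark}\rm
The Berezin transform formulas of \cite{Po} are special cases. If $T$ is pure,
multiplying \eqref{Psi} on the right by $K_T$ gives
$\Psi_T(A)=K_T^*(A\otimes I)K_T$. Suppose instead that $T$ is completely
non-coisometric and radially pure, meaning that $rT$ is pure for all $r<1$
close to $1$. Then Theorem \ref{calculus} applies to both $T$ and $rT$. The
series in (iii) converges in norm, so it equals its Ces\`aro sum, which is
$\Psi_{rT}(A)$. Hence $K_{rT}^*(A\otimes I)K_{rT}\to\Psi_T(A)$ strongly as
$r\to1$.
\end{remark}

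\section{$C^*$-algebras and Wold decompositions}

In this section we describe the representations of the unital $C^*$-algebra
$C^*(\bW)$ generated by $W_1,\ldots,W_n$. As in \cite[Section 5]{Po}, we assume
that {\it $\Delta_N(\bW)$ converges in norm}. Then (c) holds, and \eqref{key}
shows that the limit is the projection $P$ onto $\CC1$. Thus $P\in C^*(\bW)$,
and every unital $*$-representation $\pi$ of $C^*(\bW)$ satisfies
\begin{equation}\label{piP}
\Delta(\pi(W_1),\ldots,\pi(W_n))=\pi(P).
\end{equation}

\begin{theorem}\label{wold}
Let $\pi$ be a unital $*$-representation of $C^*(\bW)$ on a Hilbert space
$\cK$. Put $V_i:=\pi(W_i)$ and $\cE:=\pi(P)\cK$. Then
$V=(V_1,\ldots,V_n)\in\cD_{g^{-1}}(\cK)$, and
$K_V^*:F^2(H_n)\otimes\cE\to\cK$ is an isometry such that
\begin{equation}\label{J}
K_V^*(A\otimes I)=\pi(A)K_V^*,\qquad A\in C^*(\bW).
\end{equation}
The spaces $\cK^{(0)}:=\range K_V^*$ and $\cK^{(1)}:=\ker K_V$ form the unique
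orthogonal decomposition of $\cK$ into reducing subspaces on which $V$ is,
respectively, pure and a Cuntz tuple. Moreover,
$$
\cK^{(0)}=\bigoplus_{\beta\in\FF_n^+}V_\beta\cE,\qquad
\cE=\cK\ominus\bigoplus_{i=1}^n\overline{V_i\cK},\qquad
\cK^{(1)}=\bigcap_{s\geq0}\bigoplus_{|\alpha|=s}\overline{V_\alpha\cK}.
$$
\end{theorem}

\begin{proof}
For $A,B\in C^*(\bW)$ we have $PB^*AP=\langle A1,B1\rangle P$, and so
$$
\langle\pi(A)x,\pi(B)y\rangle=\langle A1,B1\rangle\langle x,y\rangle,
\qquad x,y\in\cE.
$$
The vectors $A1$ include the basis vectors $e_\beta=\sqrt{b_\beta}\,W_\beta1$.
Hence $J(A1\otimes x):=\pi(A)x$ defines an isometry
$J:F^2(H_n)\otimes\cE\to\cK$, and $J(A\otimes I)=\pi(A)J$ by construction. From
$J(e_\beta\otimes x)=\sqrt{b_\beta}\,V_\beta x$ we read off that
$\range J=\bigoplus_\beta V_\beta\cE$ and
$$
(J^*h)(\beta)=\pi(P)V_\beta^*h,\qquad h\in\cK.
$$
By \eqref{piP}, $\Delta(V)=\Delta(V)^{1/2}=\pi(P)$. So the sum in
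\eqref{domain} for $V$ is the projection $JJ^*$. Thus
$V\in\cD_{g^{-1}}(\cK)$ and $K_V=J^*$.

By \eqref{J}, $\cK^{(0)}$ reduces $\pi$. On a reducing subspace, $V$ is pure
exactly when the sum $JJ^*$ restricts to the identity, and it is a Cuntz tuple
exactly when this sum restricts to zero. This proves the existence and the
uniqueness of the decomposition.

If $h\in\cK^{(1)}$ is orthogonal to every $V_i\cK^{(1)}$, then $V_i^*h=0$ for
all $i$, and so $h=\Delta(V)h=0$. By iteration, the spaces $V_\alpha\cK^{(1)}$
with $|\alpha|=s$ span a dense subspace of $\cK^{(1)}$. Since
$W_\alpha^*W_\beta=0$ for distinct words of equal length, we obtain
$$
\bigoplus_{|\alpha|=s}\overline{V_\alpha\cK}
=\cK^{(1)}\oplus\bigoplus_{|\beta|\geq s}V_\beta\cE.
$$
Taking $s=1$ gives the formula for $\cE$, and intersecting over $s$ gives the
one for $\cK^{(1)}$.
\end{proof}

A unital $*$-representation $\pi$ is of {\it Cuntz type} if the operator in
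\eqref{piP} is zero. The universal $C^*$-algebra $\cO(g)$ for these
representations is the Hausdorff completion of $C^*(\bW)$ in the seminorm
$\sup_\pi\|\pi(A)\|$, where $\pi$ is of Cuntz type. We finish with Popescu's
extension of the exact sequences of Coburn \cite{Co} and Cuntz \cite{Cu}.

\begin{theorem}
The algebra $C^*(\bW)$ contains the ideal $\mathbb K$ of compact operators on
$F^2(H_n)$, and there is an exact sequence
$$
0\to\mathbb K\to C^*(\bW)\to\cO(g)\to0.
$$
A unital $*$-representation $\pi$ that is not of Cuntz type is faithful, so
$C^*(\bW)$ and $\mathbb K$ may be replaced here by their images under $\pi$.
\end{theorem}

\begin{proof}
The operators $\sqrt{b_\alpha b_\beta}\,W_\alpha PW_\beta^*$ are the matrix
units of the basis $\{e_\alpha\}$. So the closed ideal of $C^*(\bW)$ generated
by $P$ is $\mathbb K$. By \eqref{piP}, the Cuntz type representations are
precisely those that factor through $C^*(\bW)/\mathbb K$. This quotient has a
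faithful unital representation by the Gelfand--Naimark theorem. Hence the
seminorm defining $\cO(g)$ is the quotient norm, and
$\cO(g)=C^*(\bW)/\mathbb K$. If $\pi$ is not of Cuntz type, then
$\cE\neq\{0\}$, and \eqref{J} shows that $\pi(A)=0$ implies $A=0$.
\end{proof}

\end{document}
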